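\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nar}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Zeros of signature Narayana polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a composition $s$, the $s$-Narayana numbers of Ceballos and Gonz\'alez D'Le\'on count $s$-Dyck paths by peaks. Their generating polynomial has only real zeros in the classical, Fuss-Catalan and rational cases. We show that for general signatures this property is false, but asymptotically true. It fails for $s=(7,2^{94},1^{6})$, a positive proportion of the zeros can be nonreal, and the zeros are dense in a sector of the complex plane. On the other hand, for every signature all but $O(|s|^{2/3}\log|s|)$ zeros lie near the negative real axis, and their limiting distribution is given explicitly by the convex hull of the boundary path. In particular, the conjecture of Neggers fails for the width two posets of Ferrers diagrams, and $h$-polynomials of $\nu$-Tamari complexes need not be real-rooted.
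\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Dyck path} of size $n$ goes from $(0,0)$ to $(n,n)$ by north steps $N$ and east steps $E$ without passing below the diagonal. A factor $NE$ of the path is a \emph{peak} and a factor $EN$ is a \emph{valley}. The paths with $k$ peaks are counted by the \emph{Narayana number} $\frac1n\binom nk\binom n{k-1}$. The generating polynomial of these numbers is \emph{real-rooted}, that is, all its zeros are real. The same is true for the rational Narayana numbers $\frac1a\binom ak\binom{b-1}{k-1}$ of Armstrong, Rhoades and Williams~\cite{ARW}, which include the Fuss-Narayana numbers. In all these cases one obtains a Jacobi polynomial after a change of variable.

Ceballos and Gonz\'alez D'Le\'on~\cite{CGD} replaced the pair $(a,b)$ by an arbitrary composition $s$, called a \emph{signature}. Their \emph{$s$-Narayana numbers} count $s$-Dyck paths by peaks. They also count planar rooted trees by leftmost leaves and, when all entries of $s$ are at least $2$, noncrossing partitions by blocks and $312$-avoiding Stirling permutations by ascents. No simple formula for them is known \cite[Section 5.2]{CGD}, so the argument with Jacobi polynomials is not available.

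The same numbers occur in other settings. They form the $h$-vectors of the $\nu$-Tamari complexes of Ceballos, Padrol and Sarmiento~\cite{CPS}, they count antichains in Ferrers diagrams, and they count the linear extensions of certain posets of width two by descents. Neggers~\cite{Neggers} conjectured that the descent polynomial of every naturally labeled poset is real-rooted. After Br\"and\'en~\cite{Branden} had disproved Stanley's version for arbitrary labelings, Stembridge~\cite{Stembridge} found naturally labeled counterexamples of width two. These correspond to paths confined between \emph{two} boundaries. To our knowledge, the case of one boundary, which is the case of signatures, has remained open.

\begin{question}\label{question}
Is the $s$-Narayana polynomial real-rooted for every signature $s$? If not, where are its zeros?
\end{question}

In this paper we answer the first part in the negative and give an asymptotic answer to the second. On a large scale, the $s$-Narayana polynomial behaves like a product of rational Narayana polynomials, one for each edge of the convex hull of the boundary. On a fine scale, the paths that would cross the boundary between two vertices of the hull contribute a second oscillating term, which can push zeros off the real axis.

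\section{Preliminaries}

\subsection{$s$-Narayana polynomials}
Let $s=(s(1),\dots,s(\ell))$ be a composition with sum $|s|$. We use exponents for repeated entries. Put
\[
\lambda_j:=\sum_{i\le j}(s(i)-1),\qquad 0\le j\le \ell-1 .
\]
An \emph{$s$-Dyck path} is a lattice path from $(0,0)$ to $(|s|-\ell+1,\ell)$ whose north steps have abscissas $0=x_0\le x_1\le\dots\le x_{\ell-1}$ with $x_j\le\lambda_j$. Its valleys correspond to the indices $j$ with $x_j>x_{j-1}$, and it has one more peak than it has valleys.

\begin{definition}[$s$-Narayana polynomial]
We let $\Nar_s(t):=\sum t^{\#\text{peaks}}$, the sum being over all $s$-Dyck paths. It depends only on the \emph{boundary word}
\[
\nu=E^{s(1)-1}N\,E^{s(2)-1}N\cdots E^{s(\ell-1)-1}N ,
\]
and we write $Z_\nu(t):=\Nar_s(t)/t$ for the polynomial that counts valleys.
\end{definition}

The \emph{height} of a word is its number of $E$'s minus its number of $N$'s. A word is \emph{ballot} if all its prefixes have nonnegative height. Subwords are distinguished by the positions of their letters.

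\begin{lemma}\label{lem:subwords}
The coefficient of $t^k$ in $Z_\nu(t)$ is the number of
\begin{enumerate}
\item sequences of $k$ cells of the Ferrers diagram $\{(x,j):1\le x\le\lambda_j\}$ that increase strictly in both coordinates;
\item ballot subwords of $\nu$ of length $2k$ and height $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path is determined by the pairs $(x_j,j)$ with $x_j>x_{j-1}$, and these form an arbitrary sequence as in (1). The $x$-th letter $E$ of $\nu$ precedes the $j$-th letter $N$ if and only if $x\le\lambda_j$. So such a sequence is a choice of $k$ letters $E$ and $k$ letters $N$ in which the $i$-th chosen $E$ precedes the $i$-th chosen $N$ for every $i$.
\end{proof}

\subsection{The hull of a signature}

\begin{definition}[Hull]
Let $\hat\lambda$ be the greatest convex function on $[0,\ell-1]$ with $\hat\lambda(j)\le\lambda_j$ for all $j$. If its $i$-th maximal linear piece rises by $p_i$ over an interval of length $q_i$, we call the integer vectors $(p_1,q_1),\dots,(p_k,q_k)$ the \emph{edges of the hull} of $s$.
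\end{definition}

For positive integers $p,q$ and $y>0$ put
\[
\Delta_{p,q}(y):=\sqrt{4pq-(p-q)^2y^2}
\]
whenever the radicand is positive. Let $\mu_{p,q}$ be the image of the measure
\[
\frac{\Delta_{p,q}(y)}{\pi(1+y^2)}\,dy
\]
under the map $y\mapsto-y^2$, and let $\mu_{0,q}:=0$. The mass of $\mu_{p,q}$ is at most $(p+q)/2$. We set $\mu_s:=\sum_i\mu_{p_i,q_i}$. Square roots of complex numbers are always principal.

\subsection{Main results}
Zeros are counted with multiplicity. Our first theorem says that real-rootedness holds asymptotically, with no assumption on the signature.

\begin{theorem}\label{thm:hull}
Let $s$ be a signature whose hull has $k$ edges.
\begin{enumerate}
\item We have $k\le 2|s|^{2/3}$ and
\[
\sum_{\Nar_s(z)=0}\frac{\re\sqrt z}{1+|z|}\le\Bigl(k+\frac14\Bigr)\log|s| .
\]
\item For every continuous function $f$ on $\CC$ with compact support,
\[
\sum_{\Nar_s(z)=0}f(z)=\int f\,d\mu_s+o(|s|)\qquad\text{as }|s|\to\infty,
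\]
uniformly over all signatures.
\end{enumerate}
\end{theorem}

The summand in (1) vanishes on $(-\infty,0]$ and is positive elsewhere. So any neighborhood of $[-\infty,0]$ in the Riemann sphere contains all but $O(|s|^{2/3}\log|s|)$ of the zeros. The next two theorems show that ``near the axis'' cannot be replaced by ``on the axis'', and that the exceptional zeros do occur.

\begin{theorem}\label{thm:trapezoid}
\leavevmode
\begin{enumerate}
\item For $s=(7,2^{n-1},1^6)$, the polynomial $\Nar_s$ is not real-rooted when $n=95$, nor when $n$ is sufficiently large.
\item Fix positive integers $a,b,c$. There is $\kappa>0$ such that, for all large $r$, the polynomial $\Nar_s$ with $s=(ar+2,\,2^{cr-1},\,1^{br+1})$ has at least $\kappa|s|$ nonreal zeros.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sector}
\leavevmode
\begin{enumerate}
\item There is $\delta>0$ such that every $t\ne0$ with $|\arg(-t)|<\delta$ is a limit of zeros of $s$-Narayana polynomials.
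\item For every $m$ there is a signature $s$, with all entries at least $m$, such that $\Nar_s$ is not real-rooted.
\end{enumerate}
\end{theorem}

By the last statement, real-rootedness also fails for the noncrossing partitions and Stirling permutations of \cite{CGD}. The three theorems are proved in Sections~\ref{sec:hull}, \ref{sec:trapezoid} and~\ref{sec:sector}, respectively.

\section{The hull and the distribution of the zeros}\label{sec:hull}

Let $\D:=\CC\setminus(-\infty,0]$. We will bound $\log|Z_\nu|$ on $\D$ by a harmonic function, and check that the bound is nearly attained at $t=1$. This leaves room for only a few zeros in $\D$.

\subsection{A single edge}
For $t\in\D$ and $X>1$ define
\[
Y_t(X):=\max_{|x|=X}\Bigl|1+\frac t{x-1}\Bigr|,\qquad
u_{p,q}(t):=\int\log|1-t/\zeta|\,d\mu_{p,q}(\zeta).
\]

\begin{lemma}\label{lem:edge}
Let $p,q\ge1$ and $t\in\D$. The function $X^pY_t(X)^q$ has a unique minimizer $X_{p/q}(t)$ in $(1,\infty)$. This minimizer is weakly decreasing in $p/q$, and the minimum is $\exp u_{p,q}(t)$.
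\end{lemma}

\begin{proof}
The map $x\mapsto1+t/(x-1)$ sends the circle $|x|=X$ to the circle with center $1+t/(X^2-1)$ and radius $|t|X/(X^2-1)$. The center is not $0$, because $t\in\D$. Hence
\[
Y_t(X)=\Bigl|1+\frac t{X^2-1}\Bigr|+\frac{|t|X}{X^2-1},
\]
and the maximum is attained at a single point, which depends continuously on $(t,X)$. The function $L(X)=p\log X+q\log Y_t(X)$ is real analytic, and it is convex in $\log X$ by Hadamard's three-circle theorem. Since $Y_t\ge1$, and $Y_t(X)\to\infty$ as $X\to1$, it tends to $\infty$ at both ends of $(1,\infty)$. So it has a unique minimizer, which is continuous in $t$.

Let $X$ and $X'$ minimize $c\log X+\log Y_t(X)$ for two slopes $c<c'$. Adding the two inequalities that express minimality gives $(c'-c)(\log X'-\log X)\le0$. This proves the monotonicity.

Let $x(t)$ be the point of the circle $|x|=X_{p/q}(t)$ where the maximum is attained. At this point the function $p\log|x|+q\log|1+t/(x-1)|$ has angular derivative zero. It is bounded above by $L(|x|)$, with equality at $x(t)$, so its radial derivative is zero as well. Therefore $x(t)$ is a critical point of $x^p(1+t/(x-1))^q$, that is,
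\begin{equation}\label{eq:critical}
p\,(x-1)(x-1+t)=q\,t\,x .
\end{equation}
A continuous root of this quadratic equation is holomorphic. Thus
\[
H(t):=x(t)^p\Bigl(1+\frac t{x(t)-1}\Bigr)^q
\]
is holomorphic and nonzero on $\D$, and $|H(t)|$ is the minimum in question.

It remains to compute $H(t)$ for $t>0$, where $x(t)>1$ is real. The quantity $K:=tH'(t)/H(t)$ equals $qt/(x-1+t)$, and also $p(x-1)/x$ by \eqref{eq:critical}. Eliminating $x$ gives $K^2=t(p-K)(q-K)$ with $0<K<\min(p,q)$. Hence
\[
\frac{H'(t)}{H(t)}=\frac1{2(1-t)}\left(\frac{\sqrt{4pq+(p-q)^2t}}{\sqrt t}-p-q\right).
\]
The right side extends holomorphically to the complement of the support of $\mu_{p,q}$. It is $O(|t|^{-1})$ at infinity and $O(|t|^{-1/2})$ at $0$. At a point $t=-y^2$ of the support, approached from above, its imaginary part is $-\Delta_{p,q}(y)/(2y(1+y^2))$. By Cauchy's formula it therefore equals $\int(t-\zeta)^{-1}d\mu_{p,q}(\zeta)$. Finally, taking $X=1+\sqrt t$ shows that
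\begin{equation}\label{eq:crude}
1\le H(t)\le(1+\sqrt t)^{p+q}\qquad(t>0),
\end{equation}
so $H(t)\to1$ as $t\downarrow0$. We conclude that $\log H(t)=\int\log(1-t/\zeta)\,d\mu_{p,q}(\zeta)$ for $t>0$, and hence on all of $\D$.
\end{proof}

\subsection{The fundamental inequality}
Let $s$ be a signature with boundary word $\nu$ and with hull edges $(p_1,q_1),\dots,(p_k,q_k)$. Put
\[
U_s(t):=\int\log|1-t/\zeta|\,d\mu_s(\zeta).
\]

\begin{proposition}\label{prop:bound}
We have
\[
|Z_\nu(t)|\le|s|^{1/2}e^{U_s(t)}\quad\text{for all }t\in\D,
\qquad\text{and}\qquad
Z_\nu(1)\ge|s|^{-2k}e^{U_s(1)} .
\]
\end{proposition}

\begin{proof}
Deleting initial letters $N$ from $\nu$ changes neither $Z_\nu$ nor $U_s$, and the statement is trivial for the empty word. So we may assume that all $p_i$ are positive.

Let $T$ be the operator on sequences $(f(x))_{x\ge0}$ given by
\[
(Tf)(x)=f(x)+t\sum_{x'<x}f(x').
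\]
Let $f_0$ be the indicator of $0$, and obtain $f_j$ from $Tf_{j-1}$ by setting to zero the values at $x>\lambda_j$. Then $Z_\nu(t)=\sum_xf_{\ell-1}(x)$. The operator $T$ multiplies the series $\sum f(x)\zeta^{-x}$ by $1+t/(\zeta-1)$. By Parseval's identity, its norm with respect to $(\sum|f(x)|^2X^{-2x})^{1/2}$ is at most $Y_t(X)$.

Put $X_j:=X_{p_i/q_i}(t)$ if $[j-1,j]$ belongs to the $i$-th linear piece of $\hat\lambda$. The slopes $p_i/q_i$ increase, so $X_1\ge X_2\ge\cdots$ by Lemma~\ref{lem:edge}. Define $M_0=1$ and
\[
M_j^2:=\sum_{x\le\lambda_j}|f_j(x)|^2X_j^{2(\lambda_j-x)} .
\]
For $j\ge2$ and $x\le\lambda_{j-1}$ we have $X_j^{\lambda_j-x}\le X_j^{\lambda_j-\lambda_{j-1}}X_{j-1}^{\lambda_{j-1}-x}$. Therefore
\[
M_j\le X_j^{\lambda_j-\lambda_{j-1}}\,Y_t(X_j)\,M_{j-1},
\]
and this holds for $j=1$ too. Along the $i$-th piece there are $q_i$ such factors, $X_j$ is constant, and the exponents $\lambda_j-\lambda_{j-1}$ add up to $p_i$. Lemma~\ref{lem:edge} gives $M_{\ell-1}\le e^{U_s(t)}$. The first inequality now follows from the Cauchy--Schwarz inequality, since $\lambda_{\ell-1}+1\le|s|$.

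At $t=1$ the minimizer is $X=(p+q)/p$, so
\[
e^{u_{p,q}(1)}=\frac{(p+q)^{p+q}}{p^pq^q}\le(p+q+1)\binom{p+q}p .
\]
Every path from $(0,0)$ to $(p,q)$ has a cyclic shift that stays weakly above the segment joining its endpoints. So there are at least $(p+q+1)^{-2}e^{u_{p,q}(1)}$ paths above that segment. Concatenate one such path for each edge. The $j$-th north step of the result has abscissa at most $\hat\lambda(j-1)\le\lambda_j$, so these abscissas define an $s$-Dyck path, and different choices give different paths. This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The edges are distinct vectors with $p_i\ge0$, $q_i\ge1$ and $\sum(p_i+q_i)\le|s|$. At most $|s|^{2/3}$ of them have $p_i+q_i\le|s|^{1/3}$, and at most $|s|^{2/3}$ have $p_i+q_i>|s|^{1/3}$. Thus $k\le2|s|^{2/3}$.

Let $H_s$ be holomorphic on $\D$ with $|H_s|=e^{U_s}$. By Proposition~\ref{prop:bound}, the function
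\[
g(\tau):=\frac{Z_\nu(\tau^2)}{|s|^{1/2}H_s(\tau^2)}
\]
satisfies $|g|\le1$ for $\re\tau>0$, and $|g(1)|\ge|s|^{-2k-1/2}$. Jensen's formula, in the variable $(\tau-1)/(\tau+1)$, gives
\[
\sum_{g(\tau)=0}\log\Bigl|\frac{\tau+1}{\tau-1}\Bigr|\le\Bigl(2k+\frac12\Bigr)\log|s| .
\]
Each summand is the inverse hyperbolic tangent of $2\re\tau/(1+|\tau|^2)$, and so is at least that number. This proves (1).

For (2) we use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hormander}. A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence that converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $v$. In the second case $v$ is everywhere at least the upper limit of the subsequence.

Take any sequence of signatures with $|s|\to\infty$. The functions $|s|^{-1}\log|Z_\nu|$ and $|s|^{-1}U_s$ are subharmonic on $\CC$ and vanish at $0$. Both are at most $\log(1+\sqrt{|t|})$, by Lemma~\ref{lem:subwords} and by \eqref{eq:crude}. Passing to a subsequence, we may assume that both converge in $L^1_{\mathrm{loc}}(\CC)$. Their difference is subharmonic on $\D$. By Proposition~\ref{prop:bound}, its limit $v$ on $\D$ satisfies $v\le0$ and $v(1)\ge0$. So $v=0$ by the maximum principle, and the two limits agree almost everywhere on $\CC$. Applying $\frac1{2\pi}$ times the Laplacian gives (2) for smooth $f$. Both measures have mass at most $|s|$, so (2) extends to continuous $f$.
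\end{proof}

\section{Trapezoidal signatures}\label{sec:trapezoid}

The signature $(a+2,2^{n-1},1^{b+1})$ has boundary word $E^a(EN)^nN^b$. Its Ferrers diagram is a rectangle from which a staircase has been cut off at one corner. The classical case is $a=b=0$.

\subsection{The reflection principle}
Write $t=\tau^2$ and give each subword the weight $\tau^{\text{length}}$. For fixed $a$ and for $d\in\ZZ$ put
\begin{equation}\label{eq:F}
F_m(d):=[z^d]\,(1+\tau z)^{a+m}(1+\tau/z)^m .
\end{equation}

\begin{lemma}\label{lem:reflection}
The ballot subwords of $E^a(EN)^m$ of height $d\ge0$ have total weight $F_m(d)-F_m(-d-2)$. Consequently, for $\nu=E^a(EN)^nN^b$,
\begin{equation}\label{eq:trapezoid}
Z_\nu(t)=\sum_k\left[\binom{n+a}k\binom{n+b}k-\binom n{k+1}\binom{n+a+b}{k-1}\right]t^k .
\end{equation}
\end{lemma}

\begin{proof}
The total weight $w_m(d)$ satisfies
\[
w_{m+1}(d)=\tau w_m(d-1)+(1+\tau^2)w_m(d)+\tau w_m(d+1)\qquad(d\ge0),
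\]
with $w_m(-1)=0$ and $w_0(d)=\binom ad\tau^d$. The stated expression satisfies the same conditions. By Lemma~\ref{lem:subwords}, $Z_\nu(t)=\sum_{d\ge0}w_n(d)\binom bd\tau^d$. This is the constant term of
\[
(1+\tau z)^{n+a}(1+\tau/z)^{n+b}-z^{-2}(1+\tau z)^n(1+\tau/z)^{n+a+b}.\qedhere
\]
\end{proof}

\subsection{An explicit counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:trapezoid}(1)]
Take $a=b=5$ and $M=n+5$. By \eqref{eq:trapezoid},
\[
R_M(u):=(-u)^MZ_\nu(-1/u)=\sum_{j=0}^M\left[\binom Mj^2-\binom{M+5}{j+6}\binom{M-5}{j-6}\right](-u)^j .
\]
If $Z_\nu$ is real-rooted, then $R_M(u)=\prod_i(1-u/u_i)$ with all $u_i>0$.

Let $M=100$, and let $D_j$ be the $j$-th bracket divided by $235^j$. The following values are correct to within $10^{-4}$.
\[
\begin{array}{r|r@{\qquad}r|r@{\qquad}r|r@{\qquad}r|r}
j&D_j&j&D_j&j&D_j&j&D_j\\\hline
0&1.0000&5&7908.7286&10&563.9479&15&0.1540\\
1&42.5532&6&8425.3244&11&158.3062&16&0.0181\\
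2&443.6849&7&6440.5275&12&36.4415&17&0.0018\\
3&2014.7281&8&3678.9595&13&6.9762&18&0.0002\\
4&5041.6428&9&1620.2032&14&1.1239&&
\end{array}
\]
For $j\ge19$ we have $0\le D_j\le\binom{100}j^2235^{-j}<2\cdot10^{14-j}$. Put $S_m:=\sum_j(-1)^j(j-6)^mD_j$. The table gives
\[
|S_0+0.0356|<0.002,\qquad|S_1-0.28|<0.02,\qquad|S_2+13.45|<0.1 .
\]
Hence $S_0S_2>0.39>S_1^2$. Now $S_m=h^{(m)}(0)$ for $h(x)=e^{-6x}R_{100}(e^x/235)$. If $Z_\nu$ were real-rooted, then with $v_i=1/(235u_i)$ we would have
\[
\frac{S_0S_2-S_1^2}{S_0^2}=(\log|h|)''(0)=-\sum_i\frac{v_i}{(1-v_i)^2}<0,
\]
a contradiction.

As $M\to\infty$, dominated convergence shows that $R_M(x^2/4M^2)$ tends locally uniformly to the difference of Bessel functions $g(x)=J_0(x)-J_{12}(x)$. Suppose that $Z_\nu$ is real-rooted for infinitely many $n$. Then $g$ is a limit of real-rooted polynomials in $x$, so it satisfies Laguerre's inequality $g'^2\ge gg''$ on $\RR$. We have $J_0(13)\approx0.2069261$ and $J_1(13)\approx-0.0703181$ \cite[Table 9.1]{AS}, and the three-term recurrence gives $J_{11}(13)\approx0.29269$ and $J_{12}(13)\approx0.26154$. Using $J_{12}'=J_{11}-\frac{12}xJ_{12}$ and Bessel's equation, we find to within $10^{-3}$ that
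\[
g(13)=-0.055,\qquad g'(13)=0.019,\qquad g''(13)=-0.170 .
\]
This violates Laguerre's inequality.
\end{proof}

\subsection{A positive proportion of nonreal zeros}
Both terms of \eqref{eq:trapezoid} oscillate on part of the negative axis. The next lemma is a form of the known asymptotics of Jacobi polynomials with varying parameters (see \cite{CI}). We include a proof because we need the exact amplitudes.

\begin{lemma}\label{lem:jacobi}
Fix positive integers $p,q$ and $e\in\{0,1\}$, and write $\Delta=\Delta_{p,q}$. There are real analytic functions $\Theta$ and $\eta$ on $\{y>0:(p-q)^2y^2<4pq\}$, with $\Theta'=\Delta/(1+y^2)$, such that
\[
\frac{\sum_k\binom{pr}{k+e}\binom{qr}{k-e}(-y^2)^k}{(1+y^2)^{(p+q)r/2}}
=\Bigl(\frac pq\Bigr)^e\sqrt{\frac{2(1+y^2)}{\pi ry\Delta(y)}}\,\Bigl(\cos\bigl(r\Theta(y)+\eta(y)\bigr)+o(1)\Bigr)
\]
as $r\to\infty$, locally uniformly in $y$.
\end{lemma}

\begin{proof}
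Put $\tau=iy$ and $G(z)=(1+\tau z)^p(1+\tau/z)^q$. The sum is the mean value of $z^{-2e}G(z)^r$ on the circle $z=\varrho e^{i\varphi}$, where we take $\varrho=\sqrt{q/p}$. On this circle
\[
|1+\tau z|^2=1+y^2\varrho^2-2y\varrho\sin\varphi,\qquad
|1+\tau/z|^2=1+y^2\varrho^{-2}+2y\varrho^{-1}\sin\varphi .
\]
So $\log|G|$, as a function of $\sin\varphi$, has negative second derivative. Its derivative vanishes at $\sin\varphi=(q-p)y/(2\sqrt{pq})\in(-1,1)$, where both expressions above equal $1+y^2$. Thus $|G|$ attains its maximum $(1+y^2)^{(p+q)/2}$ exactly at the two points
\[
z_\pm=\frac{(q-p)\tau\pm\Delta}{2p},
\]
and both maxima are nondegenerate. These points solve $pz^2+(p-q)\tau z-q=0$, so they are critical points of $G$.

At $z_+$ put $u=\tau z/(1+\tau z)$ and $u'=\tau/(z+\tau)$. Then $pu=qu'$, and
\[
V:=(z\partial_z)^2\log G=pu(1-u)+qu'(1-u')=\frac{p\,u^2\Delta}{q\,\tau},
\qquad|V|=\frac{y\Delta}{1+y^2}.
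\]
By Laplace's method $z_+$ contributes $z_+^{-2e}G(z_+)^r(2\pi rV)^{-1/2}(1+o(1))$. The point $z_-=-\overline{z_+}$ contributes the complex conjugate. This gives the formula with $\Theta=\arg G(z_+)$. Since $z_+$ is critical,
\[
\Theta'=\frac{\im(pu+qu')}y=\frac{2p}y\cdot\frac{y\re z_+}{1+y^2}=\frac\Delta{1+y^2}.\qedhere
\]
\end{proof}

The following is a variant of Fourier's rule for detecting nonreal zeros.

\begin{lemma}\label{lem:fourier}
Let $Z$ be a polynomial with nonnegative coefficients and $Z(0)=1$, and let $m>0$. If $F(t)=(1-t)^{-m}Z(t)$ has $w$ local maxima in $(-\infty,0)$ at which $F<0$, then $Z$ has at least $w-1$ nonreal zeros.
\end{lemma}

\begin{proof}
Let $Z$ have degree $d$ and $d_0$ real zeros, necessarily negative. The zeros of $F'$ are those of the nonzero polynomial $(1-t)Z'+mZ$, so there are at most $d$. The multiple zeros of $Z$, together with a point of maximal $|F|$ between any two consecutive real zeros, account for at least $d_0-1$ of them. The $w$ given points are local minima of $|F|$ with $F\ne0$, so they are further zeros of $F'$. Hence $d_0-1+w\le d$.
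\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trapezoid}(2)]
Apply Lemma~\ref{lem:jacobi} to the two terms of \eqref{eq:trapezoid}, with
\[
(p,q,e)=(a+c,\,b+c,\,0)\qquad\text{and}\qquad(p,q,e)=(c,\,a+b+c,\,1).
\]
We mark the corresponding functions with the subscripts $0$ and $1$. Then
\[
\Delta_0^2-\Delta_1^2=4ab\,(1+y^2),\qquad\Delta_1^2=4c(a+b+c)-(a+b)^2y^2 .
\]
On the interval where $\Delta_1$ is defined, the ratio $\Delta_0/\Delta_1=\Theta_0'/\Theta_1'$ is therefore greater than $1$ and increases strictly to $\infty$. Choose a compact interval $I$ of positive length on which
\[
\rho(y):=\frac c{a+b+c}\sqrt{\frac{\Delta_0(y)}{\Delta_1(y)}}>1 .
\]
Note that $\rho<(\Theta_0'/\Theta_1')^2$. With $F(t)=(1-t)^{-(a+b+2c)r/2}Z_\nu(t)$ and $\psi_j=r\Theta_j+\eta_j$, we have
\[
\sqrt r\,F(-y^2)=W(y)\bigl(\cos\psi_0(y)-\rho(y)\cos\psi_1(y)+o(1)\bigr)
\]
uniformly on a neighborhood of $I$. Here $W$ is continuous, positive and independent of $r$.

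For $y\in I$ put $h_y(x):=\cos(\Theta_0'(y)x)-\rho(y)\cos(\Theta_1'(y)x)$. This function is even, and the two inequalities for $\rho$ give $h_y(0)<0$ and $h_y''(0)<0$. By compactness there are $x_1,\beta>0$ such that, for all $y\in I$,
\[
h_y\le-\beta\text{ on }[-x_1,x_1],\qquad h_y(\pm x_1)\le h_y(0)-\beta .
\]
For $0<\varepsilon<\pi$ let $I_r$ be the set of $y\in I$ for which both $\psi_0(y)$ and $\psi_1(y)$ are within $\varepsilon$ of $2\pi\ZZ$. Uniformly for $y\in I_r$ and $|x|\le x_1$,
\[
\frac{\sqrt r\,F(-(y+x/r)^2)}{W(y)}=h_y(x)+O(\varepsilon)+o(1).
\]
Fix $\varepsilon$ so that the error is less than $\beta/2$ for large $r$. Then $y\mapsto F(-y^2)$ has a local maximum with negative value within $x_1/r$ of every point of $I_r$.

For $(k,l)\in\ZZ^2\setminus\{0\}$ the function $k\Theta_0'+l\Theta_1'$ has at most one zero in $I$. Away from that zero we can use $k\Theta_0+l\Theta_1$ as the variable of integration, and the Riemann--Lebesgue lemma gives $\int_Ie^{i(k\psi_0+l\psi_1)}dy\to0$. By Weyl's criterion the measure of $I_r$ tends to $|I|(\varepsilon/\pi)^2>0$. So a maximal subset of $I_r$ with mutual distances at least $3x_1/r$ has at least $\kappa'r$ elements for large $r$, where $\kappa'>0$ is a constant. These elements give distinct local maxima. Lemma~\ref{lem:fourier} finishes the proof, since $|s|=(a+b+2c)r+1$.
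\end{proof}

\section{Zeros in a sector}\label{sec:sector}

We now let the staircase end abruptly, and consider the boundary words
\begin{equation}\label{eq:notch}
\nu=E^a(EN)^pE^qN^{q+a}.
\end{equation}
In the suffix $E^qN^{q+a}$ the ballot condition is automatic for subwords of $\nu$ of height $0$. So Lemma~\ref{lem:reflection} shows that $Z_\nu(\tau^2)$ is equal to
\begin{equation}\label{eq:S}
S^f_{a,p,q}(\tau):=\sum_{d\ge0}\bigl(F_p(d)-F_p(-d-2)\bigr)F_q(d),
\qquad F_m(d)=[z^d]\,f(z)^{a+m}f(1/z)^m,
\end{equation}
for $f(z)=1+\tau z$, as in \eqref{eq:F}. We will also use \eqref{eq:S} with $f(z)=e^{\tau z}$.

\subsection{A Brownian limit}
Let $\Phi(w)=\frac12+\frac1{\sqrt{2\pi}}\int_0^we^{-x^2/2}dx$ be the normal distribution function, viewed as an entire function. For $0<\rho<1$ put
\[
K_\rho(w):=\Phi(w)-e^{-(1-\rho^2)w^2/2}\,\Phi(\rho w).
\]
For $w>0$ this is positive. It is the probability that a Brownian bridge avoids a barrier that is removed at time $(1+\rho)/2$.

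\begin{lemma}\label{lem:limit}
Fix $\alpha>0$ and $0<\rho<1$. Let $a=\lfloor\alpha\sqrt n\rfloor$, $p=\lfloor(1+\rho)n/2\rfloor$ and $q=n-p$. Put $v=2\tau/(1+\tau)^2$ if $f=1+\tau z$, and $v=2\tau$ if $f=e^{\tau z}$. Then
\[
\lim_{n\to\infty}\frac{\sqrt{2\pi vn}}{f(1)^{2a+2n}}\,S^f_{a,p,q}(\tau)=K_\rho\left(\alpha\sqrt{\frac{2\tau}{1-\rho^2}}\right)
\]
locally uniformly on the half-plane $\re\tau>0$.
\end{lemma}

\begin{proof}
Let $\tau$ range over a compact subset of the half-plane. The positive constants $C$ and $c$ below depend only on this set and on $\alpha,\rho$. Put $P(z)=f(z)f(1/z)/f(1)^2$. In the two cases $P(e^{i\varphi})$ equals
\[
\frac{\sigma+2\cos\varphi}{\sigma+2}\quad(\sigma=\tau+\tau^{-1})\qquad\text{and}\qquad e^{2\tau(\cos\varphi-1)} .
\]
We have $\re\sigma>0$ and $|\sigma+2\cos\varphi|^2\le|\sigma+2|^2-4(1-\cos\varphi)\re\sigma$. So in both cases $|P(e^{i\varphi})|\le1-c\varphi^2$ for $|\varphi|\le\pi$, and $P(e^{i\varphi})=1-v\varphi^2/2+O(\varphi^4)$.

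Let $z=\exp((\pm1+i\xi)/\sqrt n)$ with $|\xi|\le\pi\sqrt n$. Then $z+z^{-1}=2\cos(\xi/\sqrt n)+O((1+|\xi|)/n)$, and therefore
\[
|P(z)|\le\exp\frac{C(1+|\xi|)-c\xi^2}n,\qquad
\Bigl|\frac{f(z)}{f(1)}\Bigr|\le\exp\frac{C(1+|\xi|)}{\sqrt n}.
\]
The same bounds hold for $z=\exp(i\xi/\sqrt n)$. For $m\in\{p,q\}$ put $\phi_m(d)=\sqrt n\,F_m(d)/f(1)^{a+2m}$. Cauchy's formula on the circles $|z|=e^{\pm1/\sqrt n}$ gives
\begin{equation}\label{eq:tail}
|\phi_m(d)|\le Ce^{-|d|/\sqrt n}.
\end{equation}
In particular the functions in the statement are locally uniformly bounded. By Vitali's theorem it suffices to find their limit for real $\tau>0$.

Put $A=\alpha f'(1)/f(1)$, so that $2A^2/v=\alpha^2\tau$ in both cases. Let $\gamma_u$ be the centered Gaussian density of variance $u$. If $m/n\to\theta$ and $d/\sqrt n\to x$, then dominated convergence on the unit circle gives
\[
\phi_m(d)\to\frac1{2\pi}\int_\RR e^{i(A-x)\xi-\theta v\xi^2/2}\,d\xi=\gamma_{\theta v}(x-A).
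\]
Now let $\theta=(1+\rho)/2$ and $\theta'=1-\theta$. By \eqref{eq:tail}, the required limit is
\[
\sqrt{2\pi v}\int_0^\infty\bigl(\gamma_{\theta v}(x-A)-\gamma_{\theta v}(x+A)\bigr)\gamma_{\theta'v}(x-A)\,dx .
\]
The integrand equals $\gamma_v(0)\gamma_{\theta\theta'v}(x-A)-\gamma_v(2A)\gamma_{\theta\theta'v}(x-\rho A)$. So the limit is $\Phi(w)-e^{-2A^2/v}\Phi(\rho w)$ with $w=A/\sqrt{\theta\theta'v}$. Since $4\theta\theta'=1-\rho^2$, this is the stated expression.
\end{proof}

As $t$ ranges over $\D$, the argument $w$ of $K_\rho$ ranges over the sector $|\arg w|<\pi/4$. We show that there are zeros in this sector. The reason is that $|\Phi|$ overshoots its limit $1$ along the boundary ray.

\begin{lemma}\label{lem:zeros}
There is $\psi_0\in(0,\pi/4)$ with the following property. For every $\psi\in(\psi_0,\pi/4)$ there is $\rho\in(0,1)$ such that $K_\rho$ has a nonzero root of argument $\psi$.
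\end{lemma}

\begin{proof}
Put $\Lambda_\psi(r)=\log\Phi(re^{i\psi})$, with the principal logarithm. The expansion $\Phi(w)=1-\frac{e^{-w^2/2}}{w\sqrt{2\pi}}(1+O(|w|^{-2}))$ holds for $|\arg w|\le\pi/4$ \cite[7.1.23]{AS}. It gives
\[
\Lambda_{\pi/4}(r)=-\frac{e^{-i(r^2/2+\pi/4)}}{r\sqrt{2\pi}}+O(r^{-2}).
\]
Choose $r'<r''$ such that $|\Phi(re^{i\pi/4})-1|<1/2$ for all $r\ge r'$ and
\[
\re\Lambda_{\pi/4}(r')<0<\re\Lambda_{\pi/4}(r'').
\]
Then choose $R'>r''$ such that $\re\Lambda_{\pi/4}(R)$ lies strictly between these two values for all $R\ge R'$. For an integer $k$ and a number $R''>R'$, consider on the rectangle $[r',r'']\times[R',R'']$ the map
\[
H_\psi(r,R):=\tfrac12(R^2-r^2)e^{2i\psi}+\Lambda_\psi(R)-\Lambda_\psi(r)-2\pi ik .
\]
For $\psi=\pi/4$ its real part is positive on the side $r=r'$ and negative on the side $r=r''$. If we take first $k$ and then $R''$ large enough, its imaginary part is negative on the side $R=R'$ and positive on the side $R=R''$.

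By compactness, $H_\psi$ is continuous and satisfies the same strict inequalities for all $\psi$ close to $\pi/4$. By the Poincar\'e--Miranda theorem it has a zero $(r,R)$ in the rectangle. Exponentiating, we get $K_\rho(Re^{i\psi})=0$ with $\rho=r/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}(1)]
Let $\delta=\pi-4\psi_0$, and let $t_0\ne0$ have argument $4\psi\in(\pi-\delta,\pi)$. Take $\rho$ and a root $w$ of $K_\rho$ of argument $\psi$, as in Lemma~\ref{lem:zeros}. With $\tau_0=\sqrt{t_0}$, there is $\alpha>0$ such that $w=\alpha\sqrt{2\tau_0/(1-\rho^2)}$. The limit function in Lemma~\ref{lem:limit} vanishes at $\tau_0$ and is not identically zero. By Hurwitz's theorem, the polynomials $Z_\nu$ of the words \eqref{eq:notch} have zeros converging to $t_0$. The rest of the sector is obtained by conjugating and taking the closure.
\end{proof}

\subsection{Signatures with large entries}
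To remove the small entries we pass through a Ferrers diagram with continuous rows and columns. For a bounded polygon $\Omega\subset\RR^2$, let $V_k$ be the volume of the set of $k$-tuples of points of $\Omega$ that increase in both coordinates. Put
\[
Z_\Omega(x):=\sum_{k\ge0}V_kx^k,\qquad V_0=1 .
\]

\begin{lemma}\label{lem:continuum}
Draw the Ferrers diagrams of a sequence of boundary words $\nu_r$ with cells of width $1/u_r$ and height $1/v_r$, where $u_r,v_r\to\infty$. Suppose that they lie in a fixed bounded set, and that the area of their symmetric difference with $\Omega$ tends to $0$. Then $Z_{\nu_r}(x/(u_rv_r))\to Z_\Omega(x)$ locally uniformly on $\CC$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:subwords}(1), the coefficient of $x^k$ is the volume of the set of increasing $k$-tuples of points of the diagram that lie in distinct rows and distinct columns. The tuples that share a row or a column have volume tending to $0$, so the coefficient tends to $V_k$. It is at most $C^k/k!$, where $C$ bounds the areas, and dominated convergence applies.
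\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}(2)]
Take $f=e^{\tau z}$. By Lemmas~\ref{lem:limit} and~\ref{lem:zeros} and Hurwitz's theorem, there are positive integers $a,p,q$ such that $S^f_{a,p,q}$ has a zero $\tau_1$ in the open first quadrant. Let
\[
\nu_r=E^{ra}(EN)^{rp}E^{rq}N^{r(q+a)} .
\]
With $u_r=v_r=r$, the diagrams of these words converge to a polygon $\Omega$. On the other hand, $Z_{\nu_r}(\tau^2/r^2)$ is given by \eqref{eq:S} with $f$ replaced by $(1+\tau z/r)^r$. The coefficients of this polynomial tend to those of $e^{\tau z}$ and are dominated by those of $e^{|\tau|z}$. Hence $Z_\Omega(\tau^2)=S^f_{a,p,q}(\tau)$, and $Z_\Omega$ has the nonreal zero $\tau_1^2$.

Let $\nu_r'$ be obtained from $\nu_r$ by the substitution $E\mapsto E^r$, $N\mapsto E^mN$. It is the boundary word of a signature with all entries larger than $m$, since the last entry can be chosen freely. Its row lengths are $r\lambda_j+mj$, where $\lambda_j$ are those of $\nu_r$ and $j=O(r)$. With $u_r=r^2$ and $v_r=r$, its diagrams therefore converge to the same polygon $\Omega$. By Lemma~\ref{lem:continuum} and Hurwitz's theorem, $Z_{\nu_r'}$ has a nonreal zero for all large $r$.
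\end{proof}

\section{Relation to earlier work on posets of width two}

Given a signature $s$, take two chains $N_1<\dots<N_{\ell-1}$ and $E_1<\dots<E_{\lambda_{\ell-1}}$, and add the relations $N_j<E_x$ for $x>\lambda_j$. Label the first chain before the second. This labeling is natural, the linear extensions correspond to the $s$-Dyck paths, and descents correspond to valleys. So $Z_\nu$ is the descent polynomial of this poset. Theorem~\ref{thm:trapezoid} thus shows that Neggers's conjecture fails even for two chains with all relations between them pointing in the same direction. The idea of detecting nonreal zeros by passing to Bessel functions, used in Section~\ref{sec:trapezoid}, goes back to Br\"and\'en~\cite{Branden}, whose posets are not naturally labeled.

Alexandersson and Jal~\cite{AJ} identify descent polynomials of naturally labeled posets of width two with generating polynomials of non-nesting rook placements on skew diagrams. They prove that these are always ultra-log-concave, so the failure of real-rootedness found here cannot be seen from Newton's inequalities. Real-rootedness is known for several families, among them the generalized snake posets treated by Braun and Jal~\cite{BJ}. The case $b=0$ of \eqref{eq:trapezoid} gives the generalized Narayana polynomials shown to be real-rooted by Chen, Yang and Zhang~\cite{CYZ}. In Theorem~\ref{thm:trapezoid}(2) it is therefore essential that both $a$ and $b$ are positive.

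For the classical signature the hull is a single edge $(n,n)$, and Theorem~\ref{thm:hull}(2) reduces to the limiting distribution of the zeros of Narayana polynomials found by Kostov, Mart\'inez-Finkelshtein and Shapiro~\cite{KMS}. The hull of a trapezoidal signature is also a single edge. For $a=b$, the polynomials of Theorem~\ref{thm:trapezoid}(2) thus have the same limiting distribution of zeros as the classical ones, although a positive proportion of their zeros are nonreal.

We have not determined the best $\delta$ in Theorem~\ref{thm:sector}, the best exponent in Theorem~\ref{thm:hull}(1), or the smallest counterexample to Question~\ref{question}. We also do not know whether $\Nar_s$ can have a zero with positive real part, or whether it is real-rooted for every weakly increasing signature.

\end{document}
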